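\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mpk}{\operatorname{mp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multipacking in Hypercubes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A \emph{multipacking} in a graph $G$ is a set of vertices that
meets each ball of radius $r\geqslant 1$ in at most $r$ vertices. The largest
size $\mpk(G)$ of such a set is a lower bound for the broadcast domination
number $\gamma_b(G)$. Rajendraprasad, Sani, Sasidharan and Sen proved that the
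hypercube $Q_n$ satisfies
$\lfloor n/2\rfloor\leqslant\mpk(Q_n)\leqslant n/2+6\sqrt{2n}$, and deduced
that $\gamma_b(Q_n)/\mpk(Q_n)$ tends to $2$. Their proof uses a recursive
construction and Spencer's discrepancy theorem.

We give a short proof that uses neither, and obtain
\[
  \left\lfloor\frac n2\right\rfloor\leqslant\mpk(Q_n)
  \leqslant\frac n2+\frac52\sqrt n .
\]
For the lower bound we take every third vertex along part of a cycle. For the
upper bound we minimise one explicit function over the solid cube, and the
second derivative test shows that the minimum occurs at a vertex.
\end{abstract}

\section{Introduction}

Suppose that transmitters are to be placed at the vertices of a network so
that every vertex is in range of one of them. If all transmitters have range
$1$, this is the usual domination problem. Erwin~\cite{Erwin} allowed any
range, with a transmitter of range $r$ costing $r$.

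\begin{definition}
A \emph{dominating broadcast} on a graph $G$ is a function
$f\colon V(G)\to\{0,1,2,\dots\}$ such that the balls $N_{f(v)}[v]$ with
$f(v)\geqslant1$ cover $V(G)$. The least possible value of $\sum_v f(v)$ is
the \emph{broadcast domination number} $\gamma_b(G)$.
\end{definition}

Linear programming duality leads to a packing problem, studied by Brewster,
Mynhardt and Teshima~\cite{BMT}.

\begin{definition}
A set $M\subseteq V(G)$ is a \emph{multipacking} if
$|N_r[v]\cap M|\leqslant r$ for all vertices $v$ and all integers
$r\geqslant1$. The \emph{multipacking number} $\mpk(G)$ is the size of a
largest multipacking.
\end{definition}

Counting the vertices of a multipacking in each ball of a dominating broadcast
gives $\mpk(G)\leqslant\gamma_b(G)$. Beaudou, Brewster and Foucaud~\cite{BBF}
proved that $\gamma_b(G)\leqslant2\mpk(G)+3$ and proposed the following.

\begin{conjecture}[\cite{BBF}]\label{conj}
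Every graph $G$ satisfies $\gamma_b(G)\leqslant2\mpk(G)$.
\end{conjecture}

They also asked whether the factor $2$ is needed for connected graphs with
large multipacking number. Rajendraprasad, Sani, Sasidharan and
Sen~\cite{RSSS} used hypercubes to show that it is.

\subsection{Results}

We give a self-contained proof of the main theorem of~\cite{RSSS}, with the
error term $6\sqrt{2n}$ reduced to $\frac52\sqrt n$.

\begin{theorem}\label{main}
For all $n\geqslant1$,
\[
  \left\lfloor\frac n2\right\rfloor\leqslant\mpk(Q_n)
  \leqslant\frac n2+\frac52\sqrt n<\frac n2+6\sqrt{2n}.
\]
\end{theorem}

Bre\v{s}ar and \v{S}pacapan~\cite{BS} proved that $\gamma_b(Q_n)=n-1$ for
$n\geqslant3$. So, as observed in~\cite{RSSS}, these hypercubes satisfy
Conjecture~\ref{conj}, and $\gamma_b(Q_n)/\mpk(Q_n)\to2$. The bound
of~\cite{BBF} then gives the following.

\begin{corollary}[\cite{RSSS}]
Over connected graphs $G$,
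$\displaystyle\limsup_{\mpk(G)\to\infty}\gamma_b(G)/\mpk(G)=2$.
\end{corollary}

\subsection{Proof Techniques}

The lower bound in~\cite{RSSS} comes from repeatedly joining multipackings of
smaller cubes. We write down a multipacking directly, on an isometric cycle of
length $2n$, and check it with the triangle inequality.

For the upper bound we follow~\cite{RSSS} in looking for a single ball of
radius $n/2+O(\sqrt n)$ that contains the whole multipacking. There the centre
is supplied by Spencer's theorem~\cite{Spencer}, which carries the difficulty.
Here it is the minimiser of an explicit function on the solid cube. The
function has a barrier term, which keeps the centre close to each given
vertex, and a concave term, which forces the minimiser to be a vertex. Neither
half of the proof uses induction, and no discrepancy theorem is assumed.

\subsection{Related Results}

Taking every third vertex of an isometric path is a standard way to obtain a
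multipacking~\cite[Lemma~3]{BBF}. Beaudou, Brewster and Foucaud combine two
such paths to prove their inequality, which for $n\geqslant3$ already gives
$\mpk(Q_n)\geqslant n/2-2$. Our lower bound adapts their idea to a cycle.

Spencer's original proof colours the ground set in rounds, using a pigeonhole
argument in each round. Up to the constant, his theorem also follows from the
Koml\'os conjecture, now proved by Guo, Fang and Lu~\cite{GFL}. Simpler proofs
of that conjecture were given by Karingula and Lovett~\cite{KL} and by Akbas
and Sra~\cite[Section~2]{AS}; see Hollom~\cite{Hollom} for an account. They
construct a nearly translation invariant density, and then treat the vectors
one at a time, introducing an extra dimension at each step.

Our upper bound is closer to the potential function proofs of Spencer's
theorem by Pesenti and Vladu~\cite{PV} and by Bansal, Laddha and
Vempala~\cite{BLV}. These follow a walk through the cube in small steps and
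bound the accumulated change in a potential. Our barrier term is that of
Batson, Spielman and Srivastava~\cite{BSS}. After minimising over its
threshold, it is the $\ell_{1/2}$-regularised maximum of~\cite{PV}. Concave
terms measuring how much remains to be rounded occur in~\cite{BLV} and in the
algorithm of~\cite{AS}. Reis and Song~\cite{RS} have recently lowered
Spencer's constant to about three. As we recall it, they round a minimiser of
a potential function to a vertex. We have not compared the details, and we
claim no priority for the idea of minimising once instead of walking. What we
offer for the upper bound is a function whose minimisers are exactly at
vertices, with a proof of a few lines that needs no step sizes and no
rounding.

\subsection{Terminology}

Graphs are finite and simple, $d$ is graph distance, and
$N_r[v]=\{u:d(u,v)\leqslant r\}$. The vertices of $Q_n$ are the binary strings
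of length $n$, and the distance between two strings is the number of
coordinates in which they differ. We write $[n]=\{1,\dots,n\}$, and use
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm.

\section{Proof of Theorem~\ref{main}}

The two bounds are proved independently.

\subsection{Lower bound}

Start at $00\cdots0$ and flip the coordinates $1,2,\dots,n,1,2,\dots,n$ in
this order. Let $c_i$ be the vertex reached after $i$ flips. Any $\ell$
consecutive flips change $\ell$ coordinates if $\ell\leqslant n$. If $\ell>n$,
they flip $\ell-n$ coordinates twice and the other $2n-\ell$ once. Hence
\begin{equation}\label{cycle}
  d(c_i,c_{i+\ell})=\min\{\ell,\,2n-\ell\}
  \qquad(0\leqslant i\leqslant i+\ell\leqslant 2n).
\end{equation}

\begin{proof}[Proof of the lower bound of Theorem~\ref{main}]
We may assume that $k=\lfloor n/2\rfloor\geqslant1$. By~\eqref{cycle}, the set
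\[
  M=\{c_0,c_3,c_6,\dots,c_{3(k-1)}\}
\]
has $k$ elements. We show that it is a multipacking. Only balls $N_r[v]$ that
meet $M$ and have $1\leqslant r\leqslant k-1$ need to be checked.

Let $c_{3a}$ be the first vertex of $M$ in such a ball. Any other one is
$c_{3(a+j)}$ with $1\leqslant j\leqslant k-1$, and is within distance $2r$ of
$c_{3a}$. By~\eqref{cycle}, either $3j\leqslant2r$ or $2n-3j\leqslant2r$. The
first inequality holds for at most $2r/3$ values of $j$. Since
$2n\geqslant4k$, the second implies
\[
  0<3(k-j)\leqslant2r-k\leqslant r-1,
\]
so it holds for at most $(r-1)/3$ values of $j$. Therefore
\[
  |N_r[v]\cap M|\leqslant1+\frac{2r}3+\frac{r-1}3<r+1. \qedhere
\]
\end{proof}

\subsection{Upper bound}

We need one standard fact from linear algebra.

\begin{lemma}\label{trace}
If $b_1,\dots,b_p\in\R^m$ satisfy $\sum_j\ip{b_j}{h}^2\geqslant\|h\|^2$ for
all $h\in\R^m$, then $\sum_j\min\{1,\|b_j\|^2\}\geqslant m$.
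\end{lemma}

\begin{proof}
Let $B$ be the matrix with rows $b_j$. All eigenvalues of $B^{\mathsf T}B$ are
at least $1$. So $B(B^{\mathsf T}B)^{-1}B^{\mathsf T}$ is an orthogonal
projection of rank $m$, and its $j$th diagonal entry
$\ip{b_j}{(B^{\mathsf T}B)^{-1}b_j}$ is at most $\|b_j\|^2$. The diagonal
entries of such a projection are at most $1$ and sum to $m$.
\end{proof}

The next lemma finds the centre of the ball.

\begin{lemma}\label{centre}
Let $p\geqslant1$ and $y_1,\dots,y_p\in[-1,1]^n$. There is
$x\in\{-1,1\}^n$ such that $\ip{x}{y_j}>-2\sqrt p-3\sqrt n$ for all $j\in[p]$.
\end{lemma}

\begin{proof}
Write $s_j=t+\ip{x}{y_j}$. Among all $(x,t)\in[-1,1]^n\times\R$ with
$s_1,\dots,s_p>0$, choose one that minimises
\[
  H(x,t)=t+\sum_{j=1}^p\frac1{s_j}+3\sqrt{n-\|x\|^2}.
\]
The minimum is attained, because $t>-n$ on this domain and $H\to\infty$ as
$t\to\infty$ or as some $s_j\to0$. For every $j$,
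\[
  -\ip{x}{y_j}<t<H(x,t)\leqslant H(0,\sqrt p)=2\sqrt p+3\sqrt n .
\]
It remains to show that $x\in\{-1,1\}^n$.

Suppose instead that $F=\{i\in[n]:|x_i|<1\}$ has $m\geqslant1$ elements. Then
$D=n-\|x\|^2$ satisfies $0<D\leqslant m$. Since $\partial H/\partial t=0$ at
the minimum,
\begin{equation}\label{first}
  \sum_{j=1}^p\frac1{s_j^2}=1 .
\end{equation}
If $h\in\R^n$ is supported on $F$, then $(x+\varepsilon h,t)$ is in the domain
for all small $\varepsilon$ of either sign. The second derivative of
$H(x+\varepsilon h,t)$ at $\varepsilon=0$ is therefore nonnegative:
\begin{equation}\label{second}
  0\leqslant 2\sum_{j=1}^p\frac{\ip{y_j}{h}^2}{s_j^3}
     -\frac{3\|h\|^2}{D^{1/2}}-\frac{3\ip{x}{h}^2}{D^{3/2}}
   \leqslant 2\sum_{j=1}^p\frac{\ip{y_j}{h}^2}{s_j^3}
     -\frac{3\|h\|^2}{\sqrt m}.
\end{equation}
Let $b_j\in\R^F$ be the restriction of $y_j$ to $F$, multiplied by
$\bigl(2\sqrt m/(3s_j^3)\bigr)^{1/2}$. By~\eqref{second}, these vectors
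satisfy the hypothesis of Lemma~\ref{trace}. Also
$\|b_j\|^2\leqslant\frac23(\sqrt m/s_j)^3$. Using
$\min\{1,z\}\leqslant z^{2/3}$ for $z\geqslant0$, and then~\eqref{first}, we
obtain
\[
  m\leqslant\sum_{j=1}^p\min\{1,\|b_j\|^2\}
   \leqslant\Bigl(\frac23\Bigr)^{2/3}\sum_{j=1}^p\frac m{s_j^2}
   =\Bigl(\frac23\Bigr)^{2/3}m<m,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{main}]
Identify the vertices of $Q_n$ with $\{-1,1\}^n$, so that
$d(x,y)=(n-\ip{x}{y})/2$. Let $\{y_1,\dots,y_p\}$ be a largest multipacking. A
ball of radius $n$ is the whole cube, so $p\leqslant n$. Lemma~\ref{centre}
gives a vertex $x$ with $\ip{x}{y_j}>-5\sqrt n$ for all $j$. Thus every $y_j$
lies in $N_r[x]$, where $r=\lfloor\frac n2+\frac52\sqrt n\rfloor\geqslant1$.
By the definition of a multipacking, $p\leqslant r$.
\end{proof}

Lemma~\ref{centre} also recovers the form of Spencer's theorem quoted
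in~\cite{RSSS}. Given $n$ subsets of $[n]$, apply it to their indicator
vectors and the negatives of these vectors. The resulting colouring has
discrepancy less than $(2\sqrt2+3)\sqrt n<6\sqrt n$.

\begin{thebibliography}{99}

\bibitem{AS} E.~Akbas and S.~Sra. Tighter bounds on Koml\'os discrepancy:
existence and algorithmic results. arXiv:2609.27172, 2026.

\bibitem{BLV} N.~Bansal, A.~Laddha and S.~Vempala. A unified approach to
discrepancy minimization. In \emph{APPROX/RANDOM}, 2022.

\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan
sparsifiers. \emph{SIAM J. Comput.} 41:1704--1721, 2012.

\bibitem{BBF} L.~Beaudou, R.~C. Brewster and F.~Foucaud. Broadcast domination
and multipacking: bounds and the integrality gap.
\emph{Australas. J. Combin.} 74:86--97, 2019. arXiv:1803.02550.

\bibitem{BS} B.~Bre\v{s}ar and S.~\v{S}pacapan. Broadcast domination of
products of graphs. \emph{Ars Combin.} 92:303--320, 2009.

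\bibitem{BMT} R.~C. Brewster, C.~M. Mynhardt and L.~E. Teshima. New bounds for
the broadcast domination number of a graph. \emph{Cent. Eur. J. Math.}
11:1334--1343, 2013.

\bibitem{Erwin} D.~J. Erwin. \emph{Cost domination in graphs}. PhD thesis,
Western Michigan University, 2001.

\bibitem{GFL} S.~Guo, E.~X. Fang and J.~Lu. Vector balancing via directional
total variation. arXiv:2609.11189, 2026.

\bibitem{Hollom} L.~Hollom. Proving the Koml\'os conjecture slowly.
arXiv:2611.03427, 2026.

\bibitem{KL} S.~R. Karingula and S.~Lovett. An elementary proof of the
Koml\'os conjecture. arXiv:2609.20979, 2026.

\bibitem{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via
regularization. In \emph{SODA}, 2023.

\bibitem{RSSS} D.~Rajendraprasad, V.~Sani, B.~Sasidharan and J.~Sen.
Multipacking in hypercubes. arXiv:2507.01565, 2025.

\bibitem{RS} V.~Reis and Z.~Song. Three standard deviations suffice while one
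does not. arXiv:2609.34471, 2026.

\bibitem{Spencer} J.~Spencer. Six standard deviations suffice.
\emph{Trans. Amer. Math. Soc.} 289:679--706, 1985.

\end{thebibliography}

\end{document}
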